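# Rotate and measure: an elementary proof of the quantum Eldan–Gross inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the quantum Eldan–Gross inequality of Jiao, Lin, Luo and Zhou, with constant 5. Choose a random Pauli axis for each qubit. Rotating about these axes bounds noise sensitivity from above, and measuring along them bounds it from below. The proof uses no curvature estimate, no quantum hypercontractivity theorem and no random restriction. It also gives the other three main theorems of that paper.

## 1. Introduction

Let $\tau=2^{-n}\operatorname{Tr}$ on $M_2(\mathbb C)^{\otimes n}$, let $\|A\|_p=\tau(|A|^p)^{1/p}$, and let $\|A\|_\infty$ be the operator norm. Let $\sigma_0=1$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, which are Hermitian, square to $1$ and anticommute. The matrices $\sigma_s=\sigma_{s_1}\otimes\dots\otimes\sigma_{s_n}$, for $s\in\{0,1,2,3\}^n$, form an orthonormal basis. Write $|s|=\#\{j:s_j\ne0\}$. For $A=\sum_s\hat A(s)\sigma_s$, put

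$$
d_jA=\sum_{s:\,s_j\neq0}\hat A(s)\sigma_s,\qquad N_\rho A=\sum_s\rho^{|s|}\hat A(s)\sigma_s .
$$

Throughout, $T$ is Hermitian and, to exclude a trivial case, not a multiple of the identity. Set $|\nabla T|=\big(\sum_j(d_jT)^2\big)^{1/2}$ and

$$
V=\operatorname{var}(T)=\sum_{s\ne0}\hat T(s)^2,\qquad M=\sum_j\|d_jT\|_1^2,\qquad G=\big\||\nabla T|\big\|_1 .
$$

Logarithms are natural.

**Theorem 1.** *If $T$ is a projection, then*

$$
V\sqrt{\log(1+1/M)}\le 5G\qquad\text{and}\qquad V\sqrt{\log(1/V)}\le 5G .
$$

With unspecified universal constants, these are the quantum Eldan–Gross inequality and the quantum Talagrand isoperimetric inequality [JLLZ, Theorems 1.11 and 1.10]. The two KKL-type theorems of that paper, Theorems 1.8 and 1.9, are proved in Section 5.

### Previous proofs

On the classical cube, the second inequality is due to Talagrand [Ta]. The first was conjectured by Talagrand and proved by Eldan and Gross [EG]. Simpler classical proofs were given by van Handel [Ro], by Eldan, Kindler, Lifshitz and Minzer [EKLM], and by Ivanisvili and Zhang [IZ].

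The quantum proof in [JLLZ] derives a Buser-type inequality from a curvature estimate. It combines this with a quantum Keller–Kindler bound on each Fourier level, proved by random restrictions and quantum hypercontractivity.

The simplest quantum proof I know is that of Chang and Li [CL, Corollary 4.3], which removes the Keller–Kindler bound. It has three parts.

1. They compare $|\nabla T|^2$ with the carré du champ, which on qubits is a different operator. They prove a Bakry–Émery gradient bound, integrate it to a smoothing estimate, and dualize to bound $\|T-N_\rho T\|_1$.
2. They estimate the decay of variance using the quantum hypercontractivity theorem of Montanaro and Osborne [MO], which they cite.
3. They derive an energy–variance inequality, deduce the isoperimetric inequality, and combine the two.

Their framework also gives $L^p$ and higher-order results, which are not pursued here.

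### What is new

The contribution is the proof, which replaces each of these three parts.

1. The operator $N_\rho T$ is the average of a random rotation of $T$, and a rotation moves at constant speed. So the bound on $\|T-N_\rho T\|_1$ follows from the triangle inequality (Lemma 2). No carré du champ, gradient bound or smoothing estimate is needed.
2. One inequality (Lemma 3) replaces quantum hypercontractivity. It comes from the diagonal of a matrix in a random product basis. It needs only Bonami's scalar fourth-moment inequality, whose short proof is included.
3. Multiplying two instances of Lemma 3 cancels the variance. Both parts of Theorem 1 then follow at once, without the case distinctions of [JLLZ], [EKLM] and [IZ].

No result from the literature is assumed. Beyond the spectral theorem, the proof of Theorem 1 uses two matrix facts: $\|\cdot\|_1$ is a norm invariant under adjoints and unitary conjugation, and $|\tau(AB)|\le\|A\|_\infty\|B\|_1$.

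### Sources of the ideas

Comparing upper and lower bounds on noise sensitivity is the common plan of [Ro, IZ, CL], and [CL] also uses log-convexity. The rotation is in the spirit of Maurey and Pisier [Pi], and of Ben Efraim and Lust-Piquard [BL], who embed the classical cube in matrices and rotate about a fixed axis. Here the axes are random, which makes the average equal to $N_\rho$ on the whole matrix algebra.

Random Pauli measurements are familiar from classical shadows [HKP]. Volberg and Zhang [VZ] use product states to reduce a different qubit inequality to the cube. Applying Bonami's inequality to derivatives goes back to [KKL].

## 2. Rotate

**Lemma 2.** *For $0\le\rho\le1$,*

$$
\|T-N_\rho T\|_1\le\frac{2\pi}{3}\sqrt{1-\rho}\;G .
$$

*Proof.* Choose $a\in\{1,2,3\}^n$ and $x\in\{\pm1\}^n$ uniformly and independently. Let $h_j$ be $x_j\sigma_{a_j}$ acting on the $j$th qubit, and set

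$$
H=\sum_jh_j,\qquad T_\theta=e^{i\theta H}Te^{-i\theta H},\qquad X=\sum_jh_j\,d_jT .
$$

*The speed.* The matrix $T-d_jT$ acts as the identity on the $j$th qubit, so it commutes with $h_j$. Hence $HT-TH=X-X^*$. The derivative of $T_\theta$ is therefore a unitary conjugate of $i(X-X^*)$, and

$$
\|T-T_\theta\|_1\le2\theta\|X\|_1\qquad(\theta\ge0).
$$

Since $\mathbb E\,h_jh_k=\delta_{jk}1$, we have $\mathbb E\,X^*X=|\nabla T|^2$. Let $(e_k)$ be an orthonormal eigenbasis of $|\nabla T|$, with eigenvalues $\lambda_k$. Then $\mathbb E|Xe_k|^2=\lambda_k^2$. Writing $X$ as the sum of the matrices $(Xe_k)e_k^*$ gives

$$
\mathbb E\|X\|_1\le2^{-n}\sum_k\mathbb E|Xe_k|\le2^{-n}\sum_k\lambda_k=G .
$$

Thus $\|T-\mathbb E\,T_\theta\|_1\le2\theta G$.

*The average.* The unitary $e^{i\theta H}$ is the tensor product of the independent matrices $\cos\theta\,\sigma_0+ix_j\sin\theta\,\sigma_{a_j}$. Conjugation by one of these fixes $\sigma_0$. For $b\neq0$ it sends $\sigma_b$, on average, to

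$$
\cos^2\theta\,\sigma_b+\frac{\sin^2\theta}{3}\sum_{c=1}^3\sigma_c\sigma_b\sigma_c=\Big(1-\frac43\sin^2\theta\Big)\sigma_b .
$$

Choose $\theta\in[0,\pi/3]$ with $\rho=1-\frac43\sin^2\theta$. Then $\mathbb E\,T_\theta=N_\rho T$. By concavity of the sine, $\sqrt{1-\rho}=\frac2{\sqrt3}\sin\theta\ge3\theta/\pi$, and the lemma follows. ∎

## 3. Measure

Give $\{\pm1\}^n$ the uniform probability measure, and expand real functions on it as $g=\sum_{S\subseteq[n]}\hat g(S)x^S$, where $x^S=\prod_{j\in S}x_j$. Bonami's inequality [Bo] says that

$$
\|g\|_4^2\le\sum_S3^{|S|}\hat g(S)^2. \tag{1}
$$

It is trivial for $n=0$ and follows by induction. Indeed, if $g=u+x_nv$ with $u,v$ independent of $x_n$, then Cauchy–Schwarz gives

$$
\|g\|_4^4=\mathbb E(u^4+6u^2v^2+v^4)\le\big(\|u\|_4^2+3\|v\|_4^2\big)^2 .
$$

**Lemma 3.** *For every Hermitian $A$,*

$$
\sum_s9^{-|s|}\hat A(s)^2\le\|A\|_1\Big(\sum_s3^{-|s|}\hat A(s)^2\Big)^{1/2}.
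$$

*Proof.* Fix $a\in\{1,2,3\}^n$. For $x\in\{\pm1\}^n$, let $\psi_x$ be a product vector whose $j$th factor is a unit eigenvector of $\sigma_{a_j}$ with eigenvalue $x_j$. These vectors form an orthonormal basis. Put $f(x)=\langle\psi_x,A\psi_x\rangle$. Since $|f(x)|\le\langle\psi_x,|A|\psi_x\rangle$, we have $\|f\|_1\le\|A\|_1$.

Let $Q=\sum_S3^{-|S|}\hat f(S)^2$ and $g=\sum_S3^{-|S|}\hat f(S)x^S$. By (1), $\|g\|_4^2\le Q$. Hölder's inequality with exponents $2,4,4$ gives

$$
Q=\mathbb E_x[fg]\le\|f\|_1^{1/2}\|f\|_2^{1/2}\|g\|_4 .
$$

Hence

$$
Q\le\|A\|_1\|f\|_2. \tag{2}
$$

Call $s$ *visible* if $s_j\in\{0,a_j\}$ for all $j$. If $s$ is visible, then $\langle\psi_x,\sigma_s\psi_x\rangle=\prod_{j:s_j\ne0}x_j$. Otherwise this inner product is $0$, by anticommutation. So $\hat f(S)=\hat A(s)$, where $s$ is the unique visible index with support $S$.

For uniformly random $a$, each $s$ is visible with probability $3^{-|s|}$. Therefore

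$$
\mathbb E_aQ=\sum_s9^{-|s|}\hat A(s)^2,\qquad\mathbb E_a\|f\|_2^2=\sum_s3^{-|s|}\hat A(s)^2 .
$$

Average (2) over $a$ and apply Cauchy–Schwarz. ∎

## 4. Proof of Theorem 1

The weights $w_s=\hat T(s)^2/V$, for $s\ne0$, sum to $1$. Put

$$
q=\sum_{s\ne0}w_s9^{-|s|}\in(0,1/9],\qquad L=\log(1/q)>1 .
$$

**Rotation bounds $L$ from above.** The matrix $T-N_\rho T$ is traceless and $\|T-\frac12\|_\infty\le\frac12$. So Lemma 2 gives

$$
V\sum_{s\ne0}w_s(1-\rho^{|s|})=\tau\big((T-\tfrac12)(T-N_\rho T)\big)\le\tfrac12\|T-N_\rho T\|_1\le\frac\pi3\sqrt{1-\rho}\;G. \tag{3}
$$

Take $\rho=9^{-1/L}$, so that $1-\rho\le(\log9)/L$. By concavity of $y\mapsto y^{1/L}$, we have $\sum_{s\neq0} w_s\rho^{|s|}\le q^{1/L}=1/e$. Squaring (3) now gives

$$
V^2L\le\frac{\pi^2\log9}{9(1-1/e)^2}\,G^2\le6.1\,G^2. \tag{4}
$$

**Measurement bounds $L$ from below.** Apply Lemma 3 to each $d_jT$, sum over $j$, and use Cauchy–Schwarz. Since $k3^{-k}\le1/3$ for integers $k\ge1$,

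$$
qV\le\sum_s|s|9^{-|s|}\hat T(s)^2\le\sqrt M\Big(\sum_s|s|3^{-|s|}\hat T(s)^2\Big)^{1/2}\le\sqrt{MV/3}. \tag{5}
$$

A projection $T$ satisfies $\|T-\tau(T)\|_1=2\tau(T)(1-\tau(T))=2V$. So Lemma 3 applied to $T-\tau(T)$ gives

$$
qV\le\|T-\tau(T)\|_1\sqrt{V/3}=2V\sqrt{V/3}. \tag{6}
$$

Thus $q^2\le M/(3V)$ and $q^2\le4V/3$. Their product is $q^4\le4M/9$. Using $q\le1/9$, we get

$$
q^4(1+1/M)\le9^{-4}+\tfrac49<1,\qquad q^4/V\le\tfrac43q^2<1 .
$$

So both $\log(1+1/M)$ and $\log(1/V)$ are at most $4L$. By (4), $4LV^2\le25G^2$. ∎

## 5. Two further consequences

### The KKL-type theorems

Inequality (5) holds for every Hermitian $T$, and it also gives [JLLZ, Theorems 1.8 and 1.9]. The second bound below is originally due to Rouzé, Wirth and Zhang [RWZ]. The case $p=1$ of the first was found independently by Blecher, Gao and Xu [BGX].

**Corollary 4.** *Let $0\le T\le1$ and $1\le p<2$. Put $m=\max_j\|d_jT\|_p^p$ and $r=V^{-1}\sum_j\|d_jT\|_p^p$. Then*

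$$
m\ge\exp\Big(-\frac{10\,r}{2-p}\Big)\qquad\text{and}\qquad m\ge\frac{(2-p)V\log n}{20\,n}.
$$

*Proof.* The matrix $T-d_jT$ is the average of the conjugates of $T$ by $\sigma_0,\dots,\sigma_3$ on the $j$th qubit, so it lies between $0$ and $1$. Hence $\|d_jT\|_\infty\le1$, and

$$
\sum_{s\neq0} w_s|s|=V^{-1}\sum_j\|d_jT\|_2^2\le r .
$$

Jensen's inequality gives $q\ge9^{-r}$. Also $M\le\sum_j\|d_jT\|_p^2\le m^{(2-p)/p}\,rV$. By (5),

$$
81^{-r}\le q^2\le\frac r3\,m^{(2-p)/p}\le e^{r/3}m^{(2-p)/p}.
$$

Since $\log81+\frac13<5$ and $p<2$, the first bound follows.

If $r\ge(2-p)(\log n)/20$, the second bound follows from $m\ge rV/n$. Otherwise the first bound gives $m\ge n^{-1/2}\ge(\log n)/n$, which suffices because $(2-p)V\le1$. ∎

The endpoint $p=2$ for projections, the quantum KKL conjecture, is a different statement and was recently settled in [JLLZ2].

### General observables

Chang and Li also treat operators that are not projections. The proof above extends to all $0\le T\le1$ with the same constant $5$.

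Only the equality in (6) used that $T$ is a projection. In general, put $\kappa=\|T-\tau(T)\|_1/(2V)$. Taking $\rho=0$ in (3) gives $V\le\kappa V\le\pi G/3$. Inequality (6) becomes $q^2\le4\kappa^2V/3$, so $q^4(1+1/M)$ and $q^4/V$ are both at most $\kappa^2$. Both logarithms in Theorem 1 are then at most $4L+\log\kappa^2\le4L+\kappa^2/e$, and by (4),

$$
V^2\Big(4L+\frac{\kappa^2}{e}\Big)\le\Big(24.4+\frac{\pi^2}{9e}\Big)G^2\le25\,G^2 .
$$
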